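\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The cyclic Leibniz rule in higher dimensions]{On the cyclic Leibniz rule and lattice supersymmetry in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

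\begin{abstract}
The cyclic Leibniz rule of Kato, Sakamoto and So is a substitute for the Leibniz rule which has local solutions on the one-dimensional lattice. We settle the problem of extending it to higher dimensions. We prove that no local product satisfies the rule in two independent directions, for any finite number of flavors, and we find the decay rate at which this obstruction disappears. We then formulate a graded version of the rule, attached to a space of complex directions, and determine exactly when it has local solutions and when it has solutions of finite range. The graded rule gives a local superpotential for the four-dimensional Wess--Zumino model that preserves two linearly realized supercharges.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The supersymmetry of an interacting action rests on the Leibniz rule, and difference operators do not obey this rule. The difficulty was recognized by Dondi and Nicolai \cite{DN}. It cannot be removed by modifying the product of fields: the Leibniz rule is incompatible with translation invariance and locality \cite{KSS08,Bergner}. One therefore tries to keep a nilpotent part of the supersymmetry algebra. Topological twists achieve this for theories with sufficiently many supercharges, see \cite{CKU} for a survey.

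Kato, Sakamoto and So \cite{KSS13} found another mechanism. They require a difference operator $\Delta$ and a symmetric product $\{-,-\}$ to satisfy only the \emph{cyclic Leibniz rule}
$$
(\Delta\phi,\{\psi,\chi\})+(\Delta\psi,\{\chi,\phi\})+(\Delta\chi,\{\phi,\psi\})=0,
$$
where $(-,-)$ is the sum of the pointwise product over the lattice. On $\Z$ this equation has solutions of finite range. They give models of supersymmetric quantum mechanics in which half of the supercharges are exact. Kadoh and Ukita \cite{KU} described the general solution. The rule has been used to prove a non-renormalization theorem at finite lattice spacing \cite{KSS17}, and it has been tested numerically \cite{KKS}. The same identity underlies the momentum conserving discretizations of nonlinear wave equations introduced by Kevrekidis \cite{Kev}.

All these constructions are one-dimensional, and they leave open whether the rule can be extended to $\Z^d$ for $d\geq2$. Our purpose is to answer this question. The direct extension, in which one product satisfies the rule in every direction, turns out to be impossible. There is a graded extension, whose solvability is decided by a rationality condition.

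\medskip
\noindent\textbf{Notations}: The dot denotes the standard complex \emph{bilinear} form, $p^2=p\cdot p$, and $\perp$ refers to this form. A subspace of $\R^d$ is \emph{rational} if it is spanned by vectors of $\Z^d$. All lattice operations are translation invariant. An operation is \emph{local} if its kernel decays exponentially, and \emph{ultralocal} if its kernel has finite support. The adjugate of a square matrix $A$ is $\adj A$. The letters $c,C$ in estimates denote positive constants.

\subsection{The cyclic Leibniz rule}
We allow products of any number $m\geq 2$ of fields. The fields may have finitely many components, called flavors, and the difference operators may mix them. Precise definitions are in Section \ref{sec:theory}.

\begin{thm}[Theorem \ref{thm:nogo}, Theorem \ref{thm:sharp}]\label{thm:A}
Let $d\geq2$ and $m\geq2$.
\begin{enumerate}
\item A local $m$-fold product which does not vanish on constant fields cannot satisfy the cyclic Leibniz rule with two local difference operators along linearly independent directions. This remains true if the kernels only decay like $\exp(-c|y|/\log|y|)$.
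\item For every $\beta>1$ the rule has a solution in all $d$ directions simultaneously, with kernels decaying like $\exp(-c|y|/\log^\beta|y|)$.
\end{enumerate}
\end{thm}

For one flavor we prove more. The decay in (1) is needed only for the product, or only for the two operators. The remaining kernels need just a finite first moment.

\subsection{The graded rule}
A nilpotent supercharge acts on a multiplet through derivatives along a subspace $\Xi\subset\C^d$. Given a basis $\xi_1,\dots,\xi_k$ of $\Xi$ and odd variables $\theta^1,\dots,\theta^k$, the relevant differential is $D=\sum_a\theta^a\,\xi_a\cdot\nabla$. The superpotential is a combination of the multilinear forms
$$
\int_{\R^d}dx\int d\theta\ \Phi_1\cdots\Phi_n,
$$
which are closed under $D$ by Stokes' theorem. We use this description in the form given in \cite[Section 5]{LL} for the de Rham complex of a surface. A lattice version of such a form which is closed under $\sum_a\theta^a\Delta_a$, where $\Delta_a$ is a difference operator along $\xi_a$, will be called a \emph{closed $n$-vertex}. For $k=1$ this is exactly a solution of the cyclic Leibniz rule.

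\begin{thm}[Theorem \ref{thm:classification}]\label{thm:B}
Let $\Xi\subset\C^d$ be a nonzero subspace and $n\geq3$.
\begin{enumerate}
\item Local difference operators along $\Xi$ with a local closed $n$-vertex exist if and only if $\Xi^\perp\cap\R^d$ is rational.
\item Ultralocal ones exist if and only if $\Xi$ is spanned by vectors of $\Z^d$.
\end{enumerate}
\end{thm}

For example, on $\Z^2$ the cyclic Leibniz rule for $\pa_1+\sqrt2\,\pa_2$ has no local solution. The rule for $\pa_1+i\pa_2$ has local solutions but no ultralocal one.

The construction interpolates lattice fields to continuum fields by a cochain map. For the de Rham complex this idea goes back to Whitney \cite{Whitney} and is basic to finite element theory \cite{AFW}. For complex directions we build the difference operators and the cochain map from a Weierstrass product in momentum space.

\subsection{The Wess--Zumino model}
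In four dimensions the space $\Xi$ of a chiral supercharge satisfies condition (1) of Theorem \ref{thm:B} and violates condition (2). Moreover, one interpolation serves all supercharges of a given chirality.

\begin{thm}[Theorem \ref{thm:WZ}]
The four-dimensional Wess--Zumino model with a polynomial superpotential has a local polynomial lattice action, without doublers, that is invariant under two linearly realized supercharges. A variant is invariant under one supercharge and has a non-negative bosonic action.
\end{thm}

This may be compared with \cite{BF}, where an exact symmetry is constructed as a nonlinear transformation, order by order in the coupling. Our statement concerns the action at finite lattice spacing. We make no claim about its quantum continuum limit.

\section{The lattice theory}\label{sec:theory}

In this section we define the two versions of the rule and write them in momentum space.

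\subsection{Locality}
A \emph{kernel} is a function $K$ on some $\Z^N$, with values in a finite dimensional vector space, such that $\sum_y(1+|y|)|K(y)|<\infty$. Its \emph{symbol}
$$
\wh K(p)=\sum_yK(y)e^{ip\cdot y}
$$
is a periodic $C^1$ function on $\R^N$.

\begin{defn}
Let $\beta\geq0$. A kernel is \emph{$\beta$-local} if
$$
|K(y)|\leq C\exp\left(-c|y|/\log^\beta(2+|y|)\right).
$$
We say \emph{local} for $\beta=0$ and \emph{almost local} for $\beta=1$. A kernel is \emph{rapidly decaying} if it decays faster than every power of $|y|$.
\end{defn}

The symbol of a local kernel is holomorphic near $\R^N$, which is the notion of locality in \cite{KSS08,KSS13}. Almost local kernels retain the following property.

\begin{lem}[Appendix \ref{app:unique}]\label{lem:unique}
Let $f$ be a polynomial in the components of symbols of almost local kernels on $\Z^N$. If the restriction of $f$ to a real affine line vanishes to infinite order at one point, then it vanishes identically.
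\end{lem}

\subsection{The cyclic Leibniz rule}
A field with $r$ flavors is an element $\phi\in\ell^1(\Z^d,\C^r)$. We put $(\phi,\psi)=\sum_x\phi(x)\cdot\psi(x)$.

\begin{defn}
A \emph{difference operator along} $\xi\in\C^d\setminus\{0\}$ is an operator $(\Delta\phi)(x)=\sum_y\Delta(y)\phi(x+y)$, with a kernel valued in $\End(\C^r)$, such that
$$
\wh\Delta(p)=i(\xi\cdot p)\Id+o(|p|)\qquad\text{as }p\to0.
$$
An \emph{$m$-fold product} is a symmetric operation
$$
\{\phi_1,\dots,\phi_m\}(x)=\sum_{y_1,\dots,y_m}M(y_1,\dots,y_m)\big(\phi_1(x+y_1),\dots,\phi_m(x+y_m)\big),
$$
where $M$ is a kernel valued in $m$-linear maps $(\C^r)^m\to\C^r$ and $\wh M(0)\neq0$.
\end{defn}

The last condition says that the product does not vanish on constant fields.

\begin{defn}[\cite{KSS13}]
The pair $(\Delta,M)$ satisfies the \emph{cyclic Leibniz rule} if
\begin{equation}\label{eq:CLR}
\sum_{j=0}^m\big(\Delta\phi_j,\{\phi_0,\dots,\phi_{j-1},\phi_{j+1},\dots,\phi_m\}\big)=0
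\end{equation}
for all fields. By polarization, this is equivalent to $(\Delta\phi,\{\phi,\dots,\phi\})=0$ for all $\phi$.
\end{defn}

Taking the Fourier transform, \eqref{eq:CLR} becomes
\begin{equation}\label{eq:CLRp}
\sum_{j=0}^m\big(\wh\Delta(p_j)v_j\big)\cdot\wh M\big((p_l)_{l\neq j}\big)\big((v_l)_{l\neq j}\big)=0
\end{equation}
for all $v_j\in\C^r$ and all $p_j\in\R^d$ with $p_0+\dots+p_m=0$.

\subsection{Closed vertices}
Here we take one flavor. Fix a basis $\xi_1,\dots,\xi_k$ of $\Xi\subset\C^d$, and put
$$
z_a(p)=\xi_a\cdot p,\qquad K_\Xi=\Xi^\perp\cap\R^d.
$$
Let $\Lambda$ be the exterior algebra on $\theta^1,\dots,\theta^k$, and let $\int d\theta$ extract the coefficient of $\theta^1\cdots\theta^k$. A \emph{superfield} is an element of $\ell^1(\Z^d,\Lambda)$. Difference operators $\Delta_a$ along $\xi_a$ commute, so $\delta=\sum_a\theta^a\Delta_a$ is a differential. Its symbol $\wh\delta(p)$ is left multiplication by $\sum_a\wh\Delta_a(p)\theta^a$.

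\begin{defn}
An \emph{$n$-vertex} is a graded symmetric form on superfields
$$
I(\Phi_1,\dots,\Phi_n)=\sum_{x_1,\dots,x_n}I(x_2-x_1,\dots,x_n-x_1)\big(\Phi_1(x_1),\dots,\Phi_n(x_n)\big),
$$
given by a kernel. We require that it vanish unless the degrees of the $\Phi_j$ add up to $k$, and that
\begin{equation}\label{eq:norm}
\wh I(0)(\omega_1,\dots,\omega_n)=\int d\theta\ \omega_1\cdots\omega_n,\qquad \omega_j\in\Lambda.
\end{equation}
It is \emph{closed} if $\sum_j(-1)^{|\Phi_1|+\dots+|\Phi_{j-1}|}I(\Phi_1,\dots,\delta\Phi_j,\dots,\Phi_n)=0$.
\end{defn}

With $p_1=-(p_2+\dots+p_n)$, closedness reads
\begin{equation}\label{eq:closed}
\sum_{j=1}^n(-1)^{|\omega_1|+\dots+|\omega_{j-1}|}\,\wh I(p_2,\dots,p_n)\big(\omega_1,\dots,\wh\delta(p_j)\omega_j,\dots,\omega_n\big)=0.
\end{equation}
A change of basis of $\Xi$ amounts to a linear substitution in the $\theta^a$ and a rescaling of $I$. So the existence of closed vertices depends only on $\Xi$.

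\begin{eg}\label{eg:k1}
Let $k=1$ and $n=m+1$. The formula
$$
I(\theta\psi,\phi_1,\dots,\phi_m)=(\psi,\{\phi_1,\dots,\phi_m\})
$$
identifies vertices with products normalized by $\wh M(0)=1$. Closedness is a condition only when all $\Phi_j$ have degree zero, and there it is \eqref{eq:CLR}.
\end{eg}

\section{Obstruction analysis}

In this section we prove the negative results. The rule forces the symbol of the difference operator to degenerate along the linear space $K_\Xi$. If this space is not rational, its image in the momentum torus has a closure which is too large.

\subsection{One flavor}

\begin{lem}\label{lem:ODE}
Let $f$ be a $\C^k$-valued $C^1$ function near $0\in\R$ with $f(0)=f'(0)=0$. Suppose that
$$
f(-s-t)=P_1(s,t)f(s)+P_2(s,t)f(t)
$$
for small $s,t$, where $P_1,P_2$ are $C^1$ matrix functions. Then $f$ vanishes near $0$.
\end{lem}

\begin{proof}
Setting $t=0$ gives $|f(-s)|\leq C|f(s)|$. Differentiating at $t=0$ gives $-f'(-s)=\pa_tP_1(s,0)f(s)$. Hence $|f'(s)|\leq C|f(-s)|\leq C^2|f(s)|$ for small $s$. Gronwall's inequality finishes the proof.
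\end{proof}

We use Kronecker's theorem in the following form. If $K\subset\R^d$ is a subspace and $K'$ is the smallest rational subspace containing it, then $K'$ lies in the closure of $K+2\pi\Z^d$.

\begin{prop}\label{prop:rational}
Let $I$ be a closed $n$-vertex for $\Delta_1,\dots,\Delta_k$, with $n\geq3$. Suppose that all $\Delta_a$ are almost local, or that $I$ is almost local. Then $K_\Xi$ is rational.
\end{prop}

\begin{proof}
Let $u\in K_\Xi$, and put $f_a(t)=\wh\Delta_a(tu)$ and $f=(f_1,\dots,f_k)$. Then $f(0)=f'(0)=0$. In \eqref{eq:closed} take
$$
p_2=su,\qquad p_3=tu,\qquad p_j=0\quad(j>3).
$$
Take $\omega_j=1$ for $j>1$, and let $\omega_1$ be the signed monomial in the $\theta^b$, $b\neq a$, with $\theta^a\omega_1=\theta^1\cdots\theta^k$. The terms with $j>3$ vanish since $\wh\delta(0)=0$. Letting $a$ vary, we obtain
\begin{equation}\label{eq:functional}
g(s,t)f(-s-t)=P_1(s,t)f(s)+P_2(s,t)f(t)\qquad(s,t\in\R).
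\end{equation}
Here the entries of $P_1,P_2$ are components of $\wh I$ up to sign, and
$$
g(s,t)=\wh I(su,tu,0,\dots,0)(\theta^1\cdots\theta^k,1,\dots,1).
$$
By \eqref{eq:norm}, $g(0,0)=1$. Lemma \ref{lem:ODE} shows that $f$ vanishes near $0$.

We claim that $f\equiv0$. If the $\Delta_a$ are almost local, this is Lemma \ref{lem:unique}. Suppose that $I$ is almost local. Then $g$ cannot vanish on a disk: Lemma \ref{lem:unique}, applied to a line through its center and the origin, would give $g(0,0)=0$. So $g\neq0$ on a dense set. By \eqref{eq:functional}, if $f$ vanishes on $(-T,T)$ then it vanishes on $(-2T,2T)$. The claim follows.

Thus each $\wh\Delta_a$ vanishes on $K_\Xi$. Being continuous and periodic, it vanishes on the smallest rational subspace $K'\supset K_\Xi$. Differentiating at the origin gives $\xi_a\cdot u=0$ for all $u\in K'$. Hence $K'=K_\Xi$.
\end{proof}

\begin{prop}\label{prop:ultra}
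Let $I$ be a local closed $n$-vertex for ultralocal operators $\Delta_1,\dots,\Delta_k$, with $n\geq3$. Then $\Xi$ is spanned by $\Gamma=\Xi\cap\Z^d$.
\end{prop}

\begin{proof}
Now \eqref{eq:closed} extends holomorphically to small complex momenta. So \eqref{eq:functional} holds for every complex $u\in\Xi^\perp$ and small real $s,t$. By Lemma \ref{lem:ODE}, the entire function $t\mapsto\wh\Delta_a(tu)$ vanishes. Therefore $\sum_y\Delta_a(y)e^{ip\cdot y}=0$ for all $p\in\Xi^\perp$.

Two vectors $y,y'\in\Z^d$ define the same character of $\Xi^\perp$ exactly when $y-y'\in\Gamma$. Distinct characters are linearly independent, so $\Delta_a(y)$ sums to zero over each coset of $\Gamma$. Choose a representative of each coset, and let $[y]$ be the representative of $y+\Gamma$. Then
$$
\xi_a=\sum_y\Delta_a(y)\,y=\sum_y\Delta_a(y)\,(y-[y]),
$$
which lies in the span of $\Gamma$.
\end{proof}

\subsection{Several flavors}
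With several flavors the symbol itself need not vanish on $K_{\C\xi}$, since some flavors may not interact. We show that its determinant does. The argument studies additive relations among the branches of $\det\wh\Delta=0$, as in the theory of degenerate dispersion laws \cite{ZS}.

\begin{prop}\label{prop:flavors}
Let $m\geq2$ and let $r$ be arbitrary. Suppose that an almost local difference operator along $\xi$ and a rapidly decaying $m$-fold product satisfy the cyclic Leibniz rule. Then $K_{\C\xi}$ is rational.
\end{prop}

\begin{proof}
Fix $u\in K_{\C\xi}$ and $v\in\R^d$ with $\xi\cdot v\neq0$. All symbols are smooth, and in the first three steps we replace them by their formal Taylor series at the origin.

\emph{Step 1: preparation.} The matrix series $A(t,s)=\wh\Delta(tu+sv)/(i\xi\cdot v)$ equals $s\Id$ up to terms of degree at least two. We claim that
\begin{equation}\label{eq:prep}
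A(t,s)=U(t,s)\,(s-H(t)),\qquad U(0,0)=\Id,\quad H(t)=\sum_{j\geq2}H^{(j)}t^j.
\end{equation}
Indeed, in homogeneous degree $j\geq2$ this equation is
$$
A_j+\sum_{2\leq l<j}U_{j-l}H^{(l)}t^l=U_{j-1}\,s-H^{(j)}t^j,
$$
and it determines $U_{j-1}$ and $H^{(j)}$ recursively.

\emph{Step 2: elimination.} Choose $v_3,\dots,v_m\in\C^r$ such that the trilinear form $v_0\cdot\wh M(0)(v_1,v_2,v_3,\dots,v_m)$ in $v_0,v_1,v_2$ is nonzero. In \eqref{eq:CLRp} put $p_j=0$ for $j\geq3$ and $p_j=t_ju+s_jv$ for $j=0,1,2$, where $t_0=-t_1-t_2$ and $s_0=-s_1-s_2$. The terms with $j\geq3$ vanish. Let $H_j$ be $H(t_j)$ acting on the $j$-th factor of $(\C^r)^{\otimes3}$. These three operators commute. By \eqref{eq:prep} we obtain
\begin{equation}\label{eq:syz}
\nu_0\,(s_0-H_0)+\nu_1\,(s_1-H_1)+\nu_2\,(s_2-H_2)=0.
\end{equation}
Here the $\nu_j$ are linear forms on $(\C^r)^{\otimes3}$ with coefficients in $\C[[t_1,t_2,s_1,s_2]]$, and $\nu_0$ has nonzero constant term.

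For such a form $\nu=\sum\nu_{ab}(t_1,t_2)s_1^as_2^b$, put $e(\nu)=\sum\nu_{ab}H_1^aH_2^b$. This converges formally and has the same constant term as $\nu$. We have $e(\nu s_j)=e(\nu)H_j$ for $j=1,2$, and $e(\nu H_j)=e(\nu)H_j$ for $j=0,1,2$. Applying $e$ to \eqref{eq:syz} gives $e(\nu_0)(H_0+H_1+H_2)=0$. Since $e(\nu_0)\neq0$,
\begin{equation}\label{eq:det}
\det(H_0+H_1+H_2)=0\quad\text{in }\C[[t_1,t_2]].
\end{equation}

\emph{Step 3: $\det H(t)=0$.} Suppose not. Let $h_a(t)$ and $\tilde h_a(t)$ be the eigenvalues of $H(t)$ and $H(-t)$ in the algebraically closed field of Puiseux series. They are nonzero, and have order at least $2$ because $H(t)/t^2$ is a power series. Substitute $t_1=t$ and $t_2=\lambda t$ in \eqref{eq:det}, with $\lambda>0$. The eigenvalues of $H_0+H_1+H_2$ are sums of eigenvalues of the summands. So for each $\lambda$ there are indices $a,b,c$ with
$$
h_a(t)+h_b(\lambda t)+\tilde h_c((1+\lambda)t)=0,
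$$
where positive roots of $\lambda$ and $1+\lambda$ are used. One triple $(a,b,c)$ occurs for uncountably many $\lambda$. Let $\rho\geq2$ be the least order of its three series. The coefficient of $t^\rho$ gives
$$
\gamma_0+\gamma_1\lambda^\rho+\gamma_2(1+\lambda)^\rho=0,\qquad(\gamma_0,\gamma_1,\gamma_2)\neq0.
$$
By analyticity this holds for all $\lambda>0$. Differentiating and letting $\lambda\to0$ gives $\gamma_2=0$, and then $\gamma_1=\gamma_0=0$. This is a contradiction.

\emph{Step 4: conclusion.} By \eqref{eq:prep} and Step 3, $\det\wh\Delta(tu)$ vanishes to infinite order at $t=0$. By Lemma \ref{lem:unique} it vanishes for all $t$. So $\det\wh\Delta$ vanishes on $K_{\C\xi}$, and hence on the smallest rational subspace $K'$ containing it. For $w\in K'$, the coefficient of $t^r$ in $\det\wh\Delta(tw)$ is $(i\xi\cdot w)^r$. Thus $\xi\cdot w=0$, and $K'=K_{\C\xi}$.
\end{proof}

\subsection{Two directions}

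\begin{lem}\label{lem:pencil}
Every two-dimensional subspace $\Xi\subset\C^d$ contains a vector $\xi\neq0$ such that $K_{\C\xi}$ is not rational.
\end{lem}

\begin{proof}
Let $P_\xi\subset\R^d$ be the span of the real and imaginary parts of $\xi$. It is the orthogonal complement of $K_{\C\xi}$, so one of these spaces is rational exactly when the other is. Suppose that all $P_\xi$ with $\xi\in\Xi$ are rational. Then $\Xi$ is covered by the countably many spaces $P\otimes\C$ with $P$ rational of dimension at most two. A finite dimensional complex vector space is not a countable union of proper subspaces. Hence $\Xi=P\otimes\C$ for a rational plane $P$. But $P$ contains a vector $\xi$ spanning an irrational line, a contradiction.
\end{proof}

\begin{thm}\label{thm:nogo}
Let $M$ be an $m$-fold product with $m\geq2$, and let $\Delta,\Delta'$ be difference operators along linearly independent directions. Assume one of the following:
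\begin{enumerate}
\item $\Delta,\Delta'$ are almost local and $M$ is rapidly decaying;
\item $r=1$ and $\Delta,\Delta'$ are almost local;
\item $r=1$ and $M$ is almost local.
\end{enumerate}
Then $(\Delta,M)$ and $(\Delta',M)$ do not both satisfy the cyclic Leibniz rule.
\end{thm}

\begin{proof}
The rule is linear in the operator. If both pairs satisfy it, Lemma \ref{lem:pencil} gives a linear combination of $\Delta$ and $\Delta'$ which satisfies it, along a direction $\xi$ with $K_{\C\xi}$ not rational. In case (1) this contradicts Proposition \ref{prop:flavors}. In cases (2) and (3) we rescale $M$ so that $\wh M(0)=1$, and contradict Proposition \ref{prop:rational} by Example \ref{eg:k1}.
\end{proof}

In particular, the discretizations of \cite{Kev} have no analogue that conserves the whole momentum vector in higher dimensions.

\begin{cor}
Consider the equation $\ddot\phi=\sum_{m=1}^{l}N_m(\phi,\dots,\phi)$ in $\ell^1(\Z^d,\C^r)$, where $N_m$ is a local symmetric $m$-linear operation. Suppose that it conserves $(\dot\phi,\Delta\phi)$ for two local difference operators $\Delta$ along independent directions. Then $N_m$ vanishes on constant fields for every $m\geq2$.
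\end{cor}

\begin{proof}
Differentiate the conserved quantity at initial data with $\dot\phi=0$, and separate homogeneous parts. This gives $(\Delta\phi,N_m(\phi,\dots,\phi))=0$ for both operators. Now apply Theorem \ref{thm:nogo}.
\end{proof}

\section{Construction of solutions}

In this section we show that the obstructions found above are the only ones.

\subsection{Interpolation}
The continuum differential $D=\sum_a\theta^a\xi_a\cdot\nabla$ has the symbol $\wh D(p)=i\sum_az_a(p)\theta^a$.

\begin{defn}
An \emph{interpolation} for $\Delta_1,\dots,\Delta_k$ is a $C^1$ function $B$ from $\R^d$ to the degree preserving endomorphisms of $\Lambda$, rapidly decaying together with its first derivatives, such that $\wh B(p)=\int B(x)e^{-ip\cdot x}dx$ satisfies
\begin{gather}
\wh B(p)\,\wh\delta(p)=\wh D(p)\,\wh B(p)\qquad(p\in\R^d),\label{eq:chain}\\
\wh B(0)=\Id,\qquad\wh B(q)=0\quad(q\in2\pi\Z^d\setminus\{0\}).\label{eq:const}
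\end{gather}
We put $(\B\Phi)(x)=\sum_{y\in\Z^d}B(x-y)\Phi(y)$.
\end{defn}

\begin{lem}\label{lem:vertex}
Let $B$ be an interpolation. For every $n\geq2$,
$$
I(\Phi_1,\dots,\Phi_n)=\int_{\R^d}dx\int d\theta\ \B\Phi_1\cdots\B\Phi_n
$$
is a closed $n$-vertex. If $B$ has compact support, satisfies the $\beta$-local bound, or decays faster than every exponential, then the kernel of $I$ has the same property.
\end{lem}

\begin{proof}
The Fourier transform of $\B\Phi$ is $\wh B(p)\sum_y\Phi(y)e^{-ip\cdot y}$. So \eqref{eq:chain} says that $\B\delta=D\B$. The functions $\B\Phi_j$ and their first derivatives are bounded and integrable. Hence the integral of $D(\B\Phi_1\cdots\B\Phi_n)$ vanishes, and $I$ is closed. Graded symmetry and the condition on degrees are clear. The kernel is
$$
I(y_2,\dots,y_n)(\omega_1,\dots,\omega_n)=\int dx\int d\theta\ B(x)\omega_1\cdot B(x-y_2)\omega_2\cdots B(x-y_n)\omega_n.
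$$
The periodic function $\sum_yB(x-y)$ has the Fourier coefficients $\wh B(q)$, so it equals $\Id$ by \eqref{eq:const}. Summing over $y_2,\dots,y_n$ therefore gives \eqref{eq:norm}.

For each $x$, one of $x,x-y_2,\dots,x-y_n$ has length at least $\frac12\max_j|y_j|$. We bound the corresponding factor by the decay of $B$ and integrate the others. This gives the assertions on the decay of the kernel.
\end{proof}

The following algebraic observation produces solutions of \eqref{eq:chain}.

\begin{lem}\label{lem:koszul}
Suppose that $\wh\Delta_b=i\sum_aA_{ba}z_a$ for a $k\times k$ matrix function $A$ with $A(0)=\Id$. Let $G$ be the algebra endomorphism of $\Lambda$ with $G\theta^b=\sum_a(\adj A)_{ab}\theta^a$. Define
$$
T_A\,\omega=(\det A)^{k-j}\,G\omega\qquad(\omega\in\Lambda^j).
$$
Then $T_A(0)=\Id$ and $T_A\wh\delta=\wh D\,T_A$.
\end{lem}

\begin{proof}
Since $(\adj A)A=(\det A)\Id$, we have $G(\sum_b\wh\Delta_b\theta^b)=(\det A)\wh D$. For $\omega\in\Lambda^j$ with $j<k$ this gives
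$$
T_A(\wh\delta\omega)=(\det A)^{k-j-1}(\det A)\,\wh D\,G\omega=\wh D\,T_A\omega.
$$
For $j=k$ both sides vanish.
\end{proof}

\subsection{Local solutions}
An entire function on $\C^d$ has \emph{finite order} if $|f(p)|\leq\exp(C(1+|p|)^\rho)$ for some $C,\rho$. For an integer $L\geq1$ put
$$
\kappa_L(p)=\prod_{\mu=1}^d\left(\frac{\sin(p_\mu/2)}{p_\mu/2}\right)^2e^{-p_\mu^{2L}}.
$$
It equals $1$ at the origin and vanishes to at least second order at the other points of $2\pi\Z^d$. We also use the Weierstrass factor $E(w)=(1-w)\exp(w+w^2/2+\dots+w^d/d)$.

\begin{lem}[Appendix \ref{app:entire}]\label{lem:entire}
\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be a discrete subgroup of rank at most $d$ in a Euclidean space. For $\gamma\in\Gamma\setminus\{0\}$ let $w_\gamma$ be a polynomial on $\C^d$ with $w_\gamma(0)=0$ and $|w_\gamma(p)|\leq C(1+|p|)^2/|\gamma|$. Then $\Theta=\prod_{\gamma\neq0} E(w_\gamma)$ is entire of finite order, $\Theta(0)=1$, and $\Theta$ vanishes wherever some $w_\gamma$ equals $1$.
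\item Let $f$ be entire of finite order and let $L$ be large enough. Then $\sum_{q\in2\pi\Z^d}(f\kappa_L)(p+q)$ converges locally uniformly to an entire function of finite order, whose Fourier coefficients decay faster than every exponential. The inverse Fourier transform of $f\kappa_L$ is smooth, and all its derivatives decay faster than every exponential.
\end{enumerate}
\end{lem}

\begin{thm}\label{thm:classification}
Let $\Xi\subset\C^d$ be a nonzero subspace and $n\geq3$.
\begin{enumerate}
\item Local operators $\Delta_a$ along a basis of $\Xi$ with a local closed $n$-vertex exist if and only if $K_\Xi$ is rational. In that case all kernels can be chosen to decay faster than every exponential.
\item Ultralocal operators with an ultralocal closed $n$-vertex exist if and only if $\Xi$ is spanned by vectors of $\Z^d$.
\end{enumerate}
In both cases the operators can be chosen independently of $n$.
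\end{thm}

\begin{proof}
Necessity is given by Propositions \ref{prop:rational} and \ref{prop:ultra}.

(1) Suppose that $K_\Xi$ is rational. The image of $2\pi\Z^d$ in $\R^d/K_\Xi$ is then a lattice, and $z=(z_1,\dots,z_k)$ embeds this quotient linearly in $\C^k$. So $\Gamma=z(2\pi\Z^d)$ is discrete. Apply Lemma \ref{lem:entire}(1) to
$$
w_\gamma(p)=z(p)\cdot\bar\gamma/|\gamma|^2.
$$
The resulting function $\Theta$ vanishes wherever $z(p)\in\Gamma\setminus\{0\}$. For large $L$ define
\begin{equation}\label{eq:Delta}
\wh\Delta_a(p)=i\sum_{q\in2\pi\Z^d}(z_a\Theta\kappa_L)(p+q).
\end{equation}
The terms with $q\neq0$ vanish to second order at $p=0$. So $\Delta_a$ is a difference operator along $\xi_a$, and its kernel decays faster than every exponential.

Let $p\in\Xi^\perp$ be a complex vector. Then $z(p+q)=z(q)$. If $z(q)=0$, the corresponding term of \eqref{eq:Delta} vanishes because of the factor $z_a$. Otherwise it vanishes because of $\Theta$. Hence $\wh\Delta_a=0$ on $\Xi^\perp$. Complete $z$ to complex linear coordinates $(z,z')$ on $\C^d$. Then
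$$
\wh\Delta_b=i\sum_aA_{ba}z_a,\qquad A_{ba}(z,z')=-i\int_0^1\frac{\pa\wh\Delta_b}{\pa z_a}(\tau z,z')\,d\tau.
$$
We have $A(0)=\Id$, and $A$ has finite order by Cauchy's estimates. So $T_A$ has finite order. By Lemmas \ref{lem:koszul} and \ref{lem:entire}(2), $\wh B=\kappa_{L'}T_A$ defines an interpolation for large $L'$, and $B$ decays faster than every exponential. Lemma \ref{lem:vertex} gives the vertices.

(2) Choose $\xi_a\in\Z^d$ and put $(\Delta_a\phi)(x)=\frac12(\phi(x+\xi_a)-\phi(x-\xi_a))$. Then Lemma \ref{lem:koszul} applies to the diagonal matrix with entries $A_{aa}=\sin(z_a)/z_a$. This entry is the Fourier transform of the uniform probability measure on the segment $[-\xi_a,\xi_a]$. Put
$$
\wh B(p)=T_A(p)\prod_\mu\left(\frac{\sin(p_\mu/2)}{p_\mu/2}\right)^4.
$$
The product over $\mu$ is the Fourier transform of a compactly supported $C^2$ spline. So $B$ is a compactly supported interpolation, and Lemma \ref{lem:vertex} applies.
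\end{proof}

\subsection{The threshold of locality}
A cutoff in momentum space restores the Leibniz rule at the cost of locality, see \cite{Bergner}. We combine this with the infinite convolutions of Ingham \cite{Ingham}.

\begin{thm}\label{thm:sharp}
Let $\beta>1$ and $m\geq2$. There are $\beta$-local difference operators $\Delta_1,\dots,\Delta_d$ along the coordinate directions, and a $\beta$-local $m$-fold product which satisfies the cyclic Leibniz rule with each of them.
\end{thm}

\begin{proof}
Let $a_j=c_0/(j\log^\beta(j+1))$ for $j\geq1$, with $c_0$ so small that $\sum a_j\leq\frac12$. Let $\sigma$ be the convolution of the uniform probability measures on the intervals $[-a_j,a_j]$. It is an even probability measure supported in $[-\frac12,\frac12]$. Its Fourier transform satisfies
$$
\left|\prod_j\frac{\sin(a_jx)}{a_jx}\right|\leq e^{-\#\{j\,:\,a_j|x|\geq e\}}\leq C\exp\left(-c|x|/\log^\beta(2+|x|)\right).
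$$
Put $f=\sigma*(t\,1_{[-2,2]}(t))$ and $g=\sigma*1_{[-1,1]}$. Both are supported in $(-\pi,\pi)$, and their Fourier transforms obey the same bound. Moreover $g(0)=1$, and $f(t)=t$ on $[-\frac32,\frac32]$, which contains the support of $g$.

Let $\wh\Delta_\mu(p)$ be the periodic extension of $if(p_\mu)$, and let $\wh B(p)=\prod_\mu g(p_\mu)\Id$. Then $B$ is an interpolation for each single operator $\Delta_\mu$, with $k=1$. The product obtained from Lemma \ref{lem:vertex} and Example \ref{eg:k1} does not depend on $\mu$.
\end{proof}

\section{The Wess--Zumino model}

In this section $d=4$. We construct one interpolation for all chiral supercharges and use it to write down the action.

\subsection{The difference operators}
Let
$$
Z(p)=\begin{pmatrix}p_1+ip_2&-p_3+ip_4\\ p_3+ip_4&p_1-ip_2\end{pmatrix},\qquad\det Z(p)=p^2.
$$
For $\epsilon\in\C^2\setminus\{0\}$, the linear forms $z_a(p)=(Z(p)\epsilon)_a$, $a=1,2$, define a plane $\Xi_\epsilon\subset\C^4$. The plane $\Xi_\epsilon^\perp$ lies in the cone $p^2=0$. Hence $\Xi_\epsilon=\Xi_\epsilon^\perp$, and it contains no nonzero real vector. By Theorem \ref{thm:classification}, it admits local solutions of the graded rule but no ultralocal ones.

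Given operators $\nabla_1,\dots,\nabla_4$, we write $\Delta_{ab}$ for the entries of $Z(\nabla_1,\dots,\nabla_4)$.

\begin{prop}\label{prop:cone}
There are real antisymmetric difference operators $\nabla_\mu$ along the coordinate directions, and a function $B$ which is an interpolation for $\Delta_a=\sum_b\Delta_{ab}\epsilon_b$ for every $\epsilon\neq0$. All of them decay faster than every exponential.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:entire}(1) to $\Gamma=2\pi\Z^4$ and $w_q(p)=(2p\cdot q-p^2)/q^2$. Since $1-w_q(p)=(p-q)^2/q^2$, the function $\Theta(p+q)$ vanishes on the cone $p^2=0$ for every $q\neq0$. For large $L$ put $\chi=\Theta\kappa_L$ and
$$
\wh\nabla_\mu(p)=i\sum_{q\in2\pi\Z^4}(p_\mu+q_\mu)\chi(p+q).
$$
As in \eqref{eq:Delta}, this defines a difference operator along the $\mu$-th axis. The function $\chi$ is even and real on $\R^4$, so $\nabla_\mu$ is real and antisymmetric.

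The sum of the terms with $q\neq0$ vanishes on the cone. As $p^2$ is an irreducible polynomial,
$$
\wh\nabla_\mu=i\,(\chi\,p_\mu+p^2h_\mu)
$$
with $h_\mu$ entire. It has finite order by the maximum principle in $p_1$: around any point there is a circle of radius at most $7$ whose distance to both roots of $p^2$ is at least $1$. Since $(\adj Z)Z=p^2\Id$, we obtain
$$
(\wh\Delta_{ab})=iA\,Z(p),\qquad A=\chi\Id+Z(h)\adj Z(p),\qquad A(0)=\Id.
$$
Multiplying by $\epsilon$ shows that Lemma \ref{lem:koszul} applies with the same matrix $A$ for every $\epsilon$. We take $\wh B=\kappa_{L'}T_A$ with $L'$ large.
\end{proof}

\subsection{The action}
The even fields are $\phi,F,\bar\phi,\bar F$, and the odd fields are $\psi_a,\bar\psi_a$ for $a=1,2$. Define odd derivations $Q_1,Q_2$ by
\begin{align*}
Q_b\phi&=0,&Q_b\psi_a&=\Delta_{ab}\phi,&Q_bF&=\Delta_{1b}\psi_2-\Delta_{2b}\psi_1,\\
Q_b\bar\phi&=\bar\psi_b,&Q_b\bar\psi_a&=\varepsilon_{ba}\bar F,&Q_b\bar F&=0,
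\end{align*}
where $\varepsilon$ is antisymmetric and $\varepsilon_{12}=1$. These are the continuum transformations with $\pa_\mu$ replaced by $\nabla_\mu$. They satisfy $Q_aQ_b+Q_bQ_a=0$. The kinetic term is
\begin{align*}
S_0=Q_1Q_2(\bar\phi,F)={}&\sum_\mu(\nabla_\mu\bar\phi,\nabla_\mu\phi)+(\bar F,F)\\
&+(\bar\psi_1,\Delta_{12}\psi_2-\Delta_{22}\psi_1)-(\bar\psi_2,\Delta_{11}\psi_2-\Delta_{21}\psi_1).
\end{align*}

Let $\B_0,\B_1,\B_2$ be the components of $\B$ on $\Lambda^0=\C$, $\Lambda^1=\C^2$ and $\Lambda^2=\C$. Put $\tilde\phi=\B_0\phi$, $\tilde\psi=\B_1\psi$ and $\tilde F=\B_2F$. Let $R$ be the symmetric operator with symbol $\sum_\mu(1-\cos p_\mu)$. For a polynomial $W$ define
$$
\W=\int_{\R^4}\big(\tilde F\,W'(\tilde\phi)+W''(\tilde\phi)\,\tilde\psi_1\tilde\psi_2\big)\,dx+(F,R\phi)+(\psi_1,R\psi_2).
$$
The last two terms are the supersymmetric Wilson term of \cite{BK}. Write the bosonic part of $\W$ as $(F,N(\phi))$. Let $\bar W$ and $\bar N$ be obtained from $W$ and $N$ by conjugating coefficients. We set
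\begin{align*}
S&=S_0+i\W+i\,Q_1Q_2\Big(\sum_x\big(\bar W(\bar\phi(x))-\bar W(0)\big)+\tfrac12(\bar\phi,R\bar\phi)\Big),\\
S'&=S_0+i\W+i\,Q_1\big(\bar\psi_2,\bar N(\bar\phi)\big).
\end{align*}

\begin{thm}\label{thm:WZ}
The actions $S$ and $S'$ are polynomial, with kernels decaying faster than every exponential. At zero momentum their superpotential vertices are those of the Euclidean Wess--Zumino model. Furthermore:
\begin{enumerate}
\item $Q_1S=Q_2S=0$;
\item $Q_1S'=0$, and after integrating out $F$ the bosonic part of $S'$ is $\sum_\mu\|\nabla_\mu\phi\|^2+\|N(\phi)\|^2$ on any finite periodic lattice;
\item for $W=0$ the propagators are singular at real momenta only when $p\in2\pi\Z^4$.
\end{enumerate}
\end{thm}

\begin{proof}
The decay and the values at zero momentum follow from Proposition \ref{prop:cone} as in Lemma \ref{lem:vertex}, since $\wh R(0)=0$.

Fix $b$, and let $D_a$ be the entry $(a,b)$ of $Z(\pa_1,\dots,\pa_4)$. The identity $\B\delta=D\B$ gives
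$$
Q_b\tilde\phi=0,\qquad Q_b\tilde\psi_a=D_a\tilde\phi,\qquad Q_b\tilde F=D_1\tilde\psi_2-D_2\tilde\psi_1.
$$
Therefore
$$
Q_b\big(\tilde FW'(\tilde\phi)+W''(\tilde\phi)\tilde\psi_1\tilde\psi_2\big)=D_1\big(W'(\tilde\phi)\tilde\psi_2\big)-D_2\big(W'(\tilde\phi)\tilde\psi_1\big),
$$
whose integral vanishes. The variation of the Wilson term is
$$
(\Delta_{1b}\psi_2-\Delta_{2b}\psi_1,R\phi)+(\Delta_{1b}\phi,R\psi_2)-(\psi_1,R\Delta_{2b}\phi).
$$
It vanishes because $R$ is symmetric and commutes with the antisymmetric operators $\Delta_{ab}$. Thus $Q_b\W=0$. The other terms of $S$ are in the image of $Q_1Q_2$, and the other terms of $S'$ are in the image of $Q_1$. This proves the invariance statements.

On a periodic lattice we use the periodized kernels. The terms of $S'$ containing $F$ or $\bar F$ are $(\bar F,F)+i(F,N)+i(\bar F,\bar N)$. Gaussian integration replaces them by $(\bar N,N)$, which proves (2).

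For $W=0$ the two actions agree. Eliminating $F$ gives the operator $R^2-\sum_\mu\nabla_\mu^2$ on $\phi$. With $\eta=(\bar\psi_2,-\bar\psi_1)$ and $\Delta=(\Delta_{ab})$, the fermion equations are $(\adj\Delta)\psi=iR\eta$ and $\Delta\eta=-iR\psi$. They are invertible wherever the symbol of the same operator is nonzero. This symbol is $\wh R^2+\sum_\mu|\wh\nabla_\mu|^2$, which vanishes only on $2\pi\Z^4$.
\end{proof}

\begin{rmk}
In $S$ the holomorphic and antiholomorphic superpotential terms are discretized differently. Its bosonic part is therefore not real in general. The action $S'$ restores reality and gives up $Q_2$.
\end{rmk}

\appendix

\section{Proof of Lemma \ref{lem:unique}}\label{app:unique}

Put $M_0=1$ and $M_j=(j\log(j+2))^j$. Since $M_j^{1/j}$ is increasing and $\sum_{j\geq1}M_j^{-1/j}=\infty$, the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hormander} gives the following. A smooth function on $\R$ with
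\begin{equation}\label{eq:DC}
\sup|f^{(j)}|\leq C^{j+1}M_j\qquad(j\geq0)
\end{equation}
that vanishes to infinite order at one point is zero. As $M_lM_{j-l}\leq M_j$, the functions satisfying \eqref{eq:DC} for some $C$ form an algebra. So it suffices to show that an almost local kernel satisfies $\sum_y|y|^j|K(y)|\leq C^{j+1}M_j$.

We use half of the exponent for the summation over $y$. It remains to bound $t^j\exp(-ct/\log(2+t))$ for $t\geq1$ and $j\geq1$. If $t\leq j^2$, then $\log(2+t)\leq2\log(2+j)$, and
$$
t^j\exp\left(-\frac{ct}{2\log(2+j)}\right)\leq\left(\frac{2j\log(2+j)}{c}\right)^j.
$$
If $t\geq j^2$, the logarithm of the expression is at most $\sqrt t\log t-ct/\log(2+t)$, which is bounded above. \qed

\section{Proof of Lemma \ref{lem:entire}}\label{app:entire}

(1) The Weierstrass factor satisfies $|1-E(w)|\leq|w|^{d+1}$ for $|w|\leq1$, and $\log|E(w)|\leq C|w|^{d+1}$ for all $w$. Since $\Gamma$ is discrete of rank at most $d$, the sum $\sum_{\gamma\neq0}|\gamma|^{-d-1}$ is finite. So the product converges locally uniformly, and $\log|\Theta(p)|\leq C(1+|p|)^{2d+2}$. The remaining assertions follow from $E(0)=1$ and $E(1)=0$.

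(2) Young's inequality gives $\operatorname{Re}(x+iy)^{2L}\geq\frac12x^{2L}-Cy^{2L}$ for real $x,y$. Suppose that $|f(p)|\leq\exp(C(1+|p|)^\rho)$, and take $2L>\max(\rho,1)$. Then
$$
|(f\kappa_L)(x+iy)|\leq C\exp\Big(-\tfrac14\sum_\mu x_\mu^{2L}+C\sum_\mu y_\mu^{2L}\Big)\qquad(x,y\in\R^d).
$$
Hence the periodization converges locally uniformly and is bounded by $C\exp(C\sum_\mu y_\mu^{2L})$. The same estimate allows us to shift the contour by any imaginary vector, both in the Fourier coefficients of the periodization and in the inverse Fourier transform of $p^\alpha f\kappa_L$ for any multi-index $\alpha$. This gives the stated decay. \qed

\end{document}
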